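\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\DeclareMathOperator*{\ex}{\mathbb{E}}
\DeclareMathOperator*{\pr}{\mathsf{Pr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\dt}{\,\frac{dt}{t}}

\title{Fooling Polynomial Threshold Functions of Low Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many Gaussian moments a distribution must match in order to fool polynomial threshold functions (PTFs) of degree $d$. Kane conjectured that $O(d^2/\eps^2)$-wise independence gives error $\eps$. The best known bound, due to Diakonikolas and Kane, is larger by a factor of $\log^2 d$. We show that this factor can be charged to the dimension instead of the degree: if the polynomial depends on $r\le d^2$ linear forms, then $O(d^2\log^2(2r)/\eps^2)$ moments suffice. This is optimal in $d$ and $\eps$ for each fixed $r$, and improves the known bound whenever $r=d^{o(1)}$. The same bound holds for polynomials of any rank if the distribution is non-Gaussian in only $r$ directions, and over the hypercube if the linear forms are regular. The conjecture for general polynomials remains open.

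All of these results come from a smoothing inequality for PTFs in which the main term depends only logarithmically on the dimension. To prove it we write the sign function as the value of a quadratic maximization problem, and smooth the maximizer with a kernel whose Fourier transform decays doubly exponentially.
\end{abstract}

\section{Introduction}
A polynomial threshold function (PTF) of degree $d$ is a function $f(x)=\one[P(x)\ge0]$, where $P$ is a real polynomial of degree at most $d$. Meka and Zuckerman \cite{MZ} gave the first nontrivial pseudorandom generators for PTFs of every constant degree, by combining many samples from a space with bounded independence. It is natural to ask whether one such sample is enough, and exactly how much independence it needs. Here we address this question, mainly for the standard Gaussian measure, which we denote by $\gamma$ in every dimension.

\begin{definition}
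A distribution $\mu$ on $\R^n$ is a $k$-design if every polynomial of degree at most $k$ has the same finite expectation under $\mu$ as under $\gamma$. It fools $f$ with error $\eps$ if $|\ex_\mu[f]-\ex_\gamma[f]|\le\eps$.
\end{definition}

For example, $k$-wise independent standard Gaussians form a $k$-design. Kane \cite{Kane} conjectured that $k=O(d^2/\eps^2)$ suffices for them to fool PTFs of degree $d$ with error $\eps$. For designs no smaller order is possible, even when $n=1$ (see Appendix~\ref{app:lower}).

We say that $P$ has {\sl rank} at most $r$ if $P(x)=p(Wx)$ for a polynomial $p$ and an $r\times n$ matrix $W$ with orthonormal rows. Our main result reaches the conjectured bound up to a factor that is logarithmic in the rank.

\begin{theorem}\label{thm:main}
Let $1\le r\le d^2$. Every $k$-design fools PTFs of degree $d$ and rank at most $r$ with error $O(d\log(2r)/\sqrt k)$. In particular, $k=O(d^2\log^2(2r)/\eps^2)$ suffices for error $\eps$.
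\end{theorem}

All implied constants in this paper are absolute. The earlier bounds that bear most directly on Theorem~\ref{thm:main} are as follows.
\begin{enumerate}
\item Diakonikolas et al.~\cite{DGJSV} showed that $\tilde O(1/\eps^2)$-wise independence fools halfspaces over the hypercube. Diakonikolas, Kane and Nelson \cite{DKN} treated degree $2$, and obtained $O(1/\eps^2)$ for Gaussian halfspaces. The latter bound gives the case $r=1$, since the set where a univariate polynomial is nonnegative is a union of $O(d)$ intervals.
\item Kane \cite{Kane} proved the first bound independent of $n$ for every degree. Its exponent of $1/\eps$ is exponential in $d$.
\item Klivans, Stavropoulos and Vasilyan \cite{KSV} constructed sandwiching polynomials for classes of low intrinsic dimension, including PTFs of low rank, with degree polynomial in that dimension.
\item Diakonikolas and Kane \cite{DK} recently proved that $\tilde O(d^2/\eps^2)$ moments suffice for all PTFs. They also sketch a refinement with error $O(d\log(2d)/\sqrt k)$. This is the work closest to ours, and we use two of its ingredients.
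\end{enumerate}

A routine mollification argument gives error $O(dr/\sqrt k)$ (see the remark ending Section~\ref{sec:smoothing}). Thus the factor lost against the conjecture was previously $\min\{r,\log(2d)\}$, and Theorem~\ref{thm:main} replaces it by $\log(2r)$. This falls short of the full conjecture. We gain nothing over \cite{DK} when $r\ge d^{\Omega(1)}$, and we do not improve the seed length of known generators for general PTFs.

\subsection{Outline of the Proof}
After projecting, we may work in $\R^r$. A $k$-design fools every bounded function whose frequencies are at most a small multiple of $\sqrt k$. So we look for such a function that lies below $\one[p>0]$ and has nearly the same Gaussian mean.

\subsubsection{A Certificate for the Sign}
For a suitable positive quartic $D$, the integral $\int_0^\infty (tp)^2D(tp)^{-1}\,dt/t$ depends only on the sign of $p$, and is larger when $p$ is positive. Completing the square shows that {\sl any} family of functions $q_t$ yields a pointwise lower bound on this integral. The loss is a weighted squared distance from $q_t$ to the exact maximizer. The problem of one-sided approximation thus becomes a problem of weighted $L^2$ approximation.

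\subsubsection{Smoothing the Certificate}
As in \cite{DK}, we smooth by averaging solutions of a wave equation, a technique that goes back to Cheeger, Gromov and Taylor \cite{CGT}. The resulting $L^2$ estimates do not depend on the dimension. However, the weights grow exponentially with distance, and a kernel with bounded frequencies cannot decay exponentially. This conflict is the source of the factor $\log d$ in \cite{DK}.

We give up bounded frequencies at this stage and use the multiplier $\exp(1-\cosh(|\xi|/A))$. Its kernel does decay exponentially, so no logarithm is lost. We remove the high frequencies only after the whole minorant has been assembled, when it is a bounded function. Doing so in the supremum norm costs a factor roughly exponential in $r$. Since the multiplier decays doubly exponentially, a cutoff at frequency $O(A\log(2r))$ pays for this cost. Finally, we confine the truncation error to a thin layer around the zero set of $p$, which keeps the dependence on $\eps$ optimal.

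\subsection{Other Applications}
The low-dimensional structure may belong to the distribution rather than to the polynomial. This is the situation in non-Gaussian component analysis.

\begin{theorem}\label{thm:hidden}
Let $1\le r\le d^2$. Let $\mu$ be a mixture of distributions on $\R^n$, each the product of a $k$-design on some $r$-dimensional subspace and a standard Gaussian on its orthogonal complement. Then $\mu$ fools all PTFs of degree $d$ with error $O(d\log(2r)/\sqrt k)$.
\end{theorem}

We also obtain a version over the hypercube for regular linear forms.

\begin{theorem}\label{thm:bits}
Let $1\le r\le d^2$, and let $p$ be a polynomial of degree at most $d$ on $\R^r$. Let $W$ be an $r\times n$ matrix with orthonormal rows and with columns $w_1,\dots,w_n$, and put $\tau=\sum_i|w_i|^4$. If $U$ is uniform on $\{1,-1\}^n$ and $X$ consists of $k$-wise independent uniform signs, then
\[
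|\pr[p(WX)\ge0]-\pr[p(WU)\ge0]|\le O\!\left(\frac{d\log(2r)}{\sqrt k}\right)+\tau k^2e^{O(r\log^2(2r))}.
\]
\end{theorem}

For fixed $r$ and $\tau\le c_r\eps^5/d^4$, this gives error $\eps$ from $O(d^2/\eps^2)$-wise independent bits.

\section{Building Blocks}
Throughout, $|\cdot|$ is the Euclidean norm on $\R^r$ or $\C^r$, and $\ell=\ln(2r)$. The letter $C$ denotes an absolute constant that may change from line to line. We often use the following bound, which follows from $|x|\ge\|x\|_1/\sqrt r$:
\begin{equation}\label{eq:int}
\int_{\R^r}e^{-a|x|}\,dx\le(2\sqrt r/a)^r\qquad(a>0).
\end{equation}

\begin{definition}
A bounded continuous function $F:\R^r\to\R$ has bandwidth $B$ if its Fourier transform, as a tempered distribution, is supported in $\{|\xi|\le B\}$.
\end{definition}

\begin{fact}\label{fact:band}
If $G$ is bounded and measurable and $K$ is integrable with bandwidth $B$, then $G*K$ has bandwidth $B$. Bandwidths add under multiplication. If $F$ has bandwidth $B$, then $F$ is smooth, and its $j$th derivative along a vector $y$ is at most $(B|y|)^j\|F\|_\infty$ in absolute value (Bernstein's inequality).
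\end{fact}

\begin{lemma}\label{lem:K}
For every $B>0$ there is a random vector $Z\in\R^r$ whose density has bandwidth $B$, such that $\ex|Z|^2\le Cr^2/B^2$.
\end{lemma}
\begin{proof}
Let $b=B/\sqrt r$. Take independent coordinates with density proportional to $(\sin(bz/4)/z)^4$. Each has second moment $O(1/b^2)$, and the Fourier transform of the joint density is supported in $[-b,b]^r$.
\end{proof}

Write $\|\nabla^jp\|$ for the Euclidean norm of the tensor of all ordered $j$th partial derivatives of $p$. We need the following anti-concentration bound.

\begin{theorem}[Lemma 7 in Diakonikolas and Kane \cite{DK}]\label{thm:anti}
If $p$ has degree at most $d$ and $\lambda>0$, then
\[
\pr_{x\sim\gamma}\big[\,\|\nabla^jp(x)\|>\lambda^j|p(x)|\text{ for some }j\ge1\,\big]\le Cd/\lambda.
\]
\end{theorem}

\begin{corollary}\label{cor:tube}
Let $p\ne0$ have degree at most $d$, and let $V^\rho$ be the set of points within distance $\rho$ of a real zero of $p$. Then $\gamma(V^\rho)\le Cd\rho$.
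\end{corollary}
\begin{proof}
Take $\lambda=1/(2\rho)$ and a point $x$ outside the event in Theorem~\ref{thm:anti}. Then $p(x)\ne0$, since otherwise all derivatives of $p$ would vanish at $x$. For $|y|\le\rho$, Taylor's formula gives $|p(x+y)-p(x)|\le(e^{1/2}-1)|p(x)|<|p(x)|$. Hence $x\notin V^\rho$.
\end{proof}

\section{Main Construction}\label{sec:construction}
In this section we construct a minorant of a PTF that is uniformly close to a function of small bandwidth.

\begin{theorem}\label{thm:minorant}
There is an absolute constant $C_1$ such that the following holds. Let $p\ne0$ be a polynomial of degree at most $d$ on $\R^r$, and let $\Lambda\ge8\max\{d,\sqrt r\}$. Then there are functions $H_0,H:\R^r\to\R$ such that
\begin{enumerate}
\item $H_0(x)\le\one[p(x)>0]$ for every $x$;
\item $\ex_\gamma[\one[p>0]-H_0]\le Cd/\Lambda$;
\item $H$ has bandwidth $C_1\Lambda\ell$, and $\|H-H_0\|_\infty\le r^{-2}$ and $\|H\|_\infty\le e^{Cr\ell^2}$.
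\end{enumerate}
\end{theorem}

Fix $p$ and $\Lambda$ as in the theorem. We measure the local size of $p$ by the norm of its vector of scaled derivatives, which also appears in the proof of Theorem~\ref{thm:anti} in \cite{DK}. Define
\[
S(x)=\Big(\sum_{j=0}^d\Lambda^{-2j}\|\nabla^jp(x)\|^2\Big)^{1/2},\qquad g(x)=\frac{p(x)}{S(x)}.
\]
Since $p\ne0$, the function $S$ is positive and smooth. The function $g$ takes values in $[-1,1]$ and serves as a smooth substitute for the sign of $p$.

\begin{lemma}\label{lem:S}
The following hold.
\begin{enumerate}
\item $|\nabla\ln S|\le\Lambda\sqrt{1-g^2}$ and $|\nabla g|\le2\Lambda\sqrt{1-g^2}$.
\item $|p(z)|\le S(x)e^{\Lambda|z-x|}$ for all $x\in\R^r$ and $z\in\C^r$.
\item $\ex_\gamma[1-g^2]\le Cd/\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Q=(\Lambda^{-j}\nabla^jp)_{j=0}^d$, so that $S=\|Q\|$. Then $\sum_i\|\partial_iQ\|^2=\Lambda^2(S^2-p^2)$. Hence both $|\nabla S|$ and $|\nabla p|$ are at most $\Lambda S\sqrt{1-g^2}$. As $\nabla g=\nabla p/S-g\nabla\ln S$, this proves (1). Part (2) follows from Taylor's formula and $\|\nabla^jp(x)\|\le\Lambda^jS(x)$.

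For (3), let $\lambda(x)=\max_{j\ge1}(\|\nabla^jp(x)\|/|p(x)|)^{1/j}$, which is defined almost everywhere. If $\lambda(x)\le\Lambda/2$, then $1-g^2\le\sum_{j\ge1}(\lambda/\Lambda)^{2j}\le4\lambda^2/\Lambda^2$. So in all cases $1-g^2\le\min\{1,4\lambda^2/\Lambda^2\}$. By Theorem~\ref{thm:anti},
\[
\ex_\gamma[1-g^2]\le\int_0^1\pr_\gamma[\lambda>\Lambda\sqrt s/2]\,ds\le\frac{Cd}{\Lambda}\int_0^1\frac{ds}{\sqrt s}.\qedhere
\]
\end{proof}

\subsection{A Certificate for the Sign}
Let $D(u)=1-u^3+u^4$. This polynomial is positive on $\R$, and lies within constant factors of $(1+u^2)^2$. Let $h(u)=u/D(u)$. For all real $u$ and $q$,
\begin{equation}\label{eq:square}
2uq-D(u)q^2=\frac{u^2}{D(u)}-D(u)\,(q-h(u))^2.
\end{equation}
For $a\in\R$ put
\[
\kappa(a)=\int_0^\infty\frac{(ta)^2}{D(ta)}\dt .
\]
The measure $dt/t$ is invariant under scaling. Therefore $\kappa(a)$ equals a constant $\kappa_+$ for $a>0$ and a constant $\kappa_-$ for $a<0$, while $\kappa(0)=0$. Since $D(v)<D(-v)$ for $v>0$, we have $\kappa_+>\kappa_->0$.

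For $t>0$ and $x\in\R^r$ we write $u=tp(x)$ and $v=tS(x)$, so that $u=gv$. The maximizer $h(u)$ in \eqref{eq:square} varies rapidly near the zeros of $p$. We replace it by
\[
\theta_t(x)=\frac{1+g}2\,h(v)+\frac{1-g}2\,h(-v).
\]

\begin{lemma}\label{lem:theta}
For all $x$ and $t$,
\begin{equation}\label{eq:theta}
|\theta_t|\le\frac{Cv}{(1+v^2)^2},\qquad|\nabla\theta_t|\le\frac{Cv}{(1+v^2)^2}\,\Lambda\sqrt{1-g^2}.
\end{equation}
Moreover, whenever $p(x)\ne0$,
\begin{equation}\label{eq:defect}
\int_0^\infty D(u)\,(\theta_t-h(u))^2\dt\le C(1-g^2).
\end{equation}
\end{lemma}
\begin{proof}
Both $|h(\pm v)|$ and $|vh'(\pm v)|$ are at most $Cv/(1+v^2)^2$. Since $\nabla v=v\nabla\ln S$, the bounds \eqref{eq:theta} follow from Lemma~\ref{lem:S}(1).

Fix $x$ and change variables from $t$ to $v$. By \eqref{eq:square}, the left side of \eqref{eq:defect} equals $\kappa(g)-R(g)$, where
\[
R(g)=\int_0^\infty\big(2gv\,\theta-D(gv)\,\theta^2\big)\frac{dv}{v},\qquad\theta=\tfrac{1+g}2h(v)+\tfrac{1-g}2h(-v).
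\]
The integrand is a polynomial in $g$, and each of its coefficients is $O(\min\{v^2,v^{-2}\})$. So $R$ is a fixed polynomial. At $g=\pm1$ we have $\theta=h(gv)$, and hence $R(\pm1)=\kappa_\pm$. It follows that $\kappa(g)-R(g)\le C(1-|g|)\le C(1-g^2)$ for $0<|g|\le1$.
\end{proof}

\subsection{Smoothing the Certificate}
Let $m(z)=\exp(1-\cosh z)$, an even entire function with $m(0)=1$. Since $\cos1>1/2$,
\begin{equation}\label{eq:m}
|m(a+ib)|=\exp(1-\cosh a\cos b)\le\exp(1-e^{|a|}/4)\qquad(a\in\R,\ |b|\le1).
\end{equation}
Set $A=6\Lambda$ and define the kernel
\[
\Phi_A(z)=(2\pi)^{-r}\int_{\R^r}e^{i\,\xi\cdot z}\,m(|\xi|/A)\,d\xi .
\]
It is entire on $\C^r$ and real on $\R^r$. We need two estimates for it. The first is pointwise and depends on the dimension.

\begin{lemma}\label{lem:kernel}
For $y\in\R^r$ and $s=A|y|$,
\[
\int_{\R^r}|\Phi_A(x+iy)|\,e^{2\Lambda|x+iy|}\,dx\le(C(s+r))^{s+r}.
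\]
\end{lemma}
\begin{proof}
Because $m$ is even, $M(\zeta)=m(\sqrt{\zeta\cdot\zeta})$ is entire on $\C^r$. Let $\zeta=\xi+i\eta$ with $|\eta|\le1$, and write $\sqrt{\zeta\cdot\zeta}=a+ib$. Then $a^2-b^2=|\xi|^2-|\eta|^2$ and $a^2+b^2\le|\xi|^2+|\eta|^2$. Hence $|b|\le1$ and $|a|\ge|\xi|-1$. By \eqref{eq:m}, $|M(\zeta)|\le\exp(1-e^{|\xi|}/11)$. Shifting the contour of integration by $ix/|x|$ gives, for $|y'|=s$,
\[
|\Phi_1(x+iy')|\le e^{1-|x|}\int_{\R^r}\exp\big(s|\xi|-e^{|\xi|}/11\big)\,d\xi .
\]
For $N\ge1$ and all real $\rho$ we have $\exp(N\rho-e^\rho/11)\le(11N)^N$. Taking $N=s+r$ and using \eqref{eq:int}, the last integral is at most
\[
(11(s+r))^{s+r}\int_{\R^r}e^{-r|\xi|}\,d\xi\le(11(s+r))^{s+r}(2/\sqrt r)^r.
\]
Now $\Phi_A(z)=A^r\Phi_1(Az)$ and $2\Lambda/A=1/3$. So the integral in the lemma is at most
\[
e^{1+s/3}\,(11(s+r))^{s+r}(2/\sqrt r)^r\int_{\R^r}e^{-|x|/2}\,dx\le e^{1+s/3}\,8^r\,(11(s+r))^{s+r}.\qedhere
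\]
\end{proof}

The second estimate is in weighted $L^2$ and is free of the dimension. Its proof is the standard exponentially weighted energy estimate, in the manner of Gaffney and Davies. Norms here are with respect to Lebesgue measure.

\begin{lemma}\label{lem:wave}
Let $\beta:\R^r\to\R$ be $(A/2)$-Lipschitz. Let $\theta$ be smooth and bounded, with $e^\beta\theta$ and $e^\beta\nabla\theta$ in $L^2$. Then
\[
\|e^\beta(\Phi_A*\theta-\theta)\|_2\le\frac CA\,\|e^\beta\nabla\theta\|_2 .
\]
\end{lemma}
\begin{proof}
First suppose that $\theta$ has compact support. Let $U_s=\cos(s\sqrt{-\Delta})\,\theta$ be the solution of the wave equation with initial value $\theta$ and initial velocity zero. It is smooth, and compactly supported on bounded time intervals. Let $E(s)=\int e^{2\beta}\big((\partial_sU_s)^2+|\nabla U_s|^2\big)$. Integrating by parts,
\[
|E'(s)|=\Big|2\int e^{2\beta}\,\mathrm{div}(\partial_sU_s\,\nabla U_s)\Big|=\Big|4\int e^{2\beta}\,\partial_sU_s\,\nabla\beta\cdot\nabla U_s\Big|\le A\,E(s).
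\]
Hence $E(s)\le e^{A|s|}\|e^\beta\nabla\theta\|_2^2$. Integrating $\partial_sU_s$ in time gives
\[
\|e^\beta(U_s-\theta)\|_2\le|s|\,e^{A|s|/2}\,\|e^\beta\nabla\theta\|_2 .
\]
By Fourier inversion, $m(a)=\int_\R\omega(s)\cos(sa)\,ds$ for real $a$, where $\int\omega=m(0)=1$. A contour shift using \eqref{eq:m} shows that $|\omega(s)|\le Ce^{-|s|}$. Thus
\[
\Phi_A*\theta-\theta=\int_\R\omega(s)\,(U_{s/A}-\theta)\,ds,
\]
and the claim follows from Minkowski's inequality, since $\int|s|e^{-|s|/2}ds$ is finite.

For general $\theta$, apply this to $\theta(x)\chi(x/T)$, where $\chi$ is a smooth cutoff equal to $1$ near the origin, and let $T\to\infty$. The right side converges by the assumptions on $\theta$. The functions on the left converge pointwise because $\Phi_A\in L^1$, so Fatou's lemma applies.
\end{proof}

We now define the smoothed certificate:
\begin{equation}\label{eq:J}
q_t=\Phi_A*\theta_t,\qquad J(z)=\int_0^\infty\Big(2\,tp(z)\,q_t(z)-D(tp(z))\,q_t(z)^2\Big)\dt .
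\end{equation}
For each $t$, the integrand is an entire function of $z\in\C^r$. The next lemma bounds $J$ with no reference to how widely the values of $p$ vary.

\begin{lemma}\label{lem:growth}
For $z=x+iy$ and $s=A|y|$, the integral of the absolute value of the integrand in \eqref{eq:J} is at most $(C(s+r))^{2(s+r)}$.
\end{lemma}
\begin{proof}
For $j=0,1,2$, let $a_j(t)=(tp(z))^jq_t(z)$. The integrand is $2a_1-a_0^2+a_1a_2-a_2^2$. By Lemma~\ref{lem:S}(2) and \eqref{eq:theta},
\[
|a_j(t)|\le C\int_{\R^r}|\Phi_A(z-x')|\,e^{2\Lambda|z-x'|}\,\frac{tS(x')}{1+t^2S(x')^2}\,dx' .
\]
The norms of the last fraction in $L^1(dt/t)$ and in $L^2(dt/t)$ are finite constants that do not depend on $x'$. By Minkowski's inequality and Lemma~\ref{lem:kernel}, both norms of $a_j$ are at most $(C(s+r))^{s+r}$. The lemma follows by Cauchy--Schwarz.
\end{proof}

\begin{lemma}\label{lem:gap}
We have $J(x)\le\kappa(p(x))$ for all $x\in\R^r$, and $\ex_\gamma[\kappa(p)-J]\le Cd/\Lambda$.
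\end{lemma}
\begin{proof}
By \eqref{eq:square}, $\kappa(p)-J=\int_0^\infty D(u)(q_t-h(u))^2\,dt/t\ge0$. By \eqref{eq:defect} and $|u|\le v$, whenever $p(x)\ne0$ we have
\begin{equation}\label{eq:split}
\kappa(p)-J\le C(1-g^2)+C\int_0^\infty(1+v^2)^2(q_t-\theta_t)^2\dt .
\end{equation}
Lemma~\ref{lem:S}(3) bounds the expectation of the first term. For the second term we replace the Gaussian density by a majorant whose logarithm is $\Lambda$-Lipschitz:
\[
\varrho(x)=(2\pi)^{-r/2}\begin{cases}e^{-|x|^2/2},&|x|\le\Lambda,\\ e^{\Lambda^2/2-\Lambda|x|},&|x|>\Lambda.\end{cases}
\]
By \eqref{eq:int} and $\Lambda\ge8\sqrt r$, we have $\int_{|x|>\Lambda}\varrho\le e^{-\Lambda^2/4}\int e^{-\Lambda|x|/4}dx\le e^{-\Lambda^2/4}$. Together with Lemma~\ref{lem:S}(3), this gives $\int(1-g^2)\varrho\le Cd/\Lambda$.

For fixed $t$, define $\beta$ by $e^\beta=(1+v^2)\sqrt\varrho$. By Lemma~\ref{lem:S}(1), the Lipschitz constant of $\beta$ is at most $2\Lambda+\Lambda/2\le A/2$. By \eqref{eq:theta}, Lemma~\ref{lem:wave} applies to $\theta_t$, and it yields
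\[
\int(1+v^2)^2(q_t-\theta_t)^2\varrho\,dx\le\frac C{\Lambda^2}\int(1+v^2)^2|\nabla\theta_t|^2\varrho\,dx\le C\int\frac{v^2}{(1+v^2)^2}\,(1-g^2)\,\varrho\,dx .
\]
Integrate against $dt/t$. For each $x$ we have $\int_0^\infty v^2(1+v^2)^{-2}\,dt/t=1/2$. So the second term in \eqref{eq:split} also has Gaussian expectation at most $Cd/\Lambda$.
\end{proof}

\subsection{Removing the High Frequencies}
It remains to approximate $J$ uniformly by a function of small bandwidth. We do this by writing $J$ as a Gaussian convolution of a bounded function, and then truncating the Gaussian.

\begin{proof}[Proof of Theorem~\ref{thm:minorant}]
Let $H_0=(J-\kappa_-)/(\kappa_+-\kappa_-)$. Properties (1) and (2) follow from Lemma~\ref{lem:gap}, since $\kappa(0)<\kappa_-$ and $\gamma(p=0)=0$.

Let $\alpha=\sqrt r/A$, and let $Y,Y'$ be independent standard Gaussian vectors in $\R^r$. Define $G(x)=\ex[H_0(x+i\alpha Y)]$, which is real by the symmetry of $Y$.

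\begin{claim}\label{clm:G}
We have $\|G\|_\infty\le e^{Cr\ell^2}$ and $H_0(x)=\ex[G(x+\alpha Y')]$.
\end{claim}
\begin{proof}
Write $|Y|=\rho\sqrt r$, so that $A|\alpha Y|=r\rho$. The logarithm of the bound in Lemma~\ref{lem:growth} is then
\[
2r(1+\rho)\big(\ln(Cr)+\ln(1+\rho)\big)\le r\rho^2/4+C'r\ell^2=|Y|^2/4+C'r\ell^2 .
\]
As $\ex[e^{|Y|^2/4}]=2^{r/2}$, the first assertion follows. The law of $Y'+iY$ is invariant under multiplication by complex numbers of modulus one. So, by the mean value property, an entire function $F$ satisfies $\ex[F(x+\alpha(Y'+iY))]=F(x)$ whenever this expectation converges absolutely. We apply this to the integrand in \eqref{eq:J} and integrate over $t$. The estimate above justifies the use of Fubini's theorem.
\end{proof}

Write the density of $\alpha Y'$ as $\psi^2$ with $\psi>0$, so that $H_0=G*\psi^2$. The normalized density $|\hat\psi|^2$ is Gaussian with covariance $I/(4\alpha^2)$. Let $b=C_2A\ell$, and let $\psi_0$ be obtained from $\psi$ by deleting all frequencies with $|\xi|>b$. By Plancherel's theorem, $\|\psi_0\|_2\le\|\psi\|_2=1$ and
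\[
\|\psi-\psi_0\|_2^2=\pr[\,|Y|>2\alpha b\,]\le2^{r/2}e^{-\alpha^2b^2}=2^{r/2}e^{-C_2^2r\ell^2}.
\]
Put $H=G*\psi_0^2$. Then $H$ has bandwidth $2b$, and $\|H\|_\infty\le\|G\|_\infty$. Also
\[
\|H-H_0\|_\infty\le\|G\|_\infty\|\psi^2-\psi_0^2\|_1\le2\|G\|_\infty\|\psi-\psi_0\|_2 .
\]
By Claim~\ref{clm:G}, this is at most $r^{-2}$ if $C_2$ is a large enough absolute constant. So (3) holds with $C_1=12C_2$.
\end{proof}

\section{A Smoothing Inequality for PTFs}\label{sec:smoothing}
Esseen's smoothing inequality \cite{Esseen} controls the error on half-lines in terms of the error on low frequencies. We now prove an analogue for PTFs.

\begin{theorem}\label{thm:smoothing}
Let $1\le r\le d^2$ and $B>0$. Let $\mu$ be a distribution on $\R^r$ such that $|\ex_\mu[F]-\ex_\gamma[F]|\le\delta\|F\|_\infty$ for every $F$ of bandwidth $B$. Then every polynomial $p$ of degree at most $d$ satisfies
\[
|\mu(p\ge0)-\gamma(p\ge0)|\le\frac{Cd\ell}{B}+\delta e^{Cr\ell^2}.
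\]
\end{theorem}

Using Theorem~\ref{thm:minorant} directly would leave an additive error of $r^{-2}$. We avoid this by using it only near the zero set of $p$.

We may assume that $p$ is nonconstant and has a real zero, since otherwise its sign is constant. Let $f=\one[p>0]$, and let $V^\rho$ be as in Corollary~\ref{cor:tube}. Take $Z$ from Lemma~\ref{lem:K} with bandwidth $B/2$, and let $K$ be its density. Fix $\sigma=\Theta(r/B)$ with $\ex|Z|^2\le\sigma^2$. If $x-Z\in V^\rho$, then $x\in V^{\rho+|Z|}$. Hence Corollary~\ref{cor:tube} gives
\begin{equation}\label{eq:layer}
\ex_\gamma[\one_{V^\rho}*K]\le Cd(\rho+\sigma).
\end{equation}

\begin{lemma}\label{lem:mutube}
For all $\rho\ge0$, $\mu(V^\rho)\le Cd(\rho+\sigma)+2\delta$.
\end{lemma}
\begin{proof}
The function $\one_{V^{\rho+2\sigma}}*K$ has bandwidth $B/2$ and takes values in $[0,1]$. By Chebyshev's inequality it is at least $3/4$ on $V^\rho$. Now apply the hypothesis on $\mu$ and \eqref{eq:layer}.
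\end{proof}

Let $L=r\sigma$ and $\zeta=\one_{V^L}*K$. Then $\zeta$ has bandwidth $B/2$ and takes values in $[0,1]$. By \eqref{eq:layer},
\begin{equation}\label{eq:zeta}
\ex_\gamma[\zeta]+\ex_\mu[\zeta]\le Cr^2d/B+\delta .
\end{equation}

\begin{lemma}\label{lem:outside}
$|\ex_\mu[f(1-\zeta)]-\ex_\gamma[f(1-\zeta)]|\le Cd/B+C\delta$.
\end{lemma}
\begin{proof}
Let $F=(f\cdot(1-\one_{V^L}))*K$. It has bandwidth $B/2$, so its expectations under $\mu$ and $\gamma$ differ by at most $\delta$. Further,
\[
f(x)(1-\zeta(x))-F(x)=\ex_Z\big[(f(x)-f(x-Z))\cdot\one[x-Z\notin V^L]\big].
\]
If the quantity inside the expectation is nonzero, then $p$ vanishes somewhere on the segment from $x$ to $x-Z$. In that case $x\in V^{|Z|}$ and $|Z|>L\ge\sigma$. By Corollary~\ref{cor:tube} and Lemma~\ref{lem:mutube}, for $\nu\in\{\mu,\gamma\}$,
\[
\ex_\nu|f(1-\zeta)-F|\le\ex_Z\big[\one[|Z|>L]\,(Cd|Z|+2\delta)\big]\le\frac{Cd\sigma^2}{L}+2\delta .
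\]
The lemma follows since $\sigma^2/L=\sigma/r=O(1/B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smoothing}]
Let $\Lambda=B/(2C_1\ell)$. If $\Lambda<8d$, the claimed bound exceeds $1$ for a large enough $C$. Otherwise, as $\sqrt r\le d$, Theorem~\ref{thm:minorant} supplies $H_0$ and $H$. The function $H\zeta$ has bandwidth $B$. Therefore
\begin{align*}
\ex_\mu[f\zeta]&\ge\ex_\mu[H_0\zeta]\ \ge\ \ex_\mu[H\zeta]-r^{-2}\ex_\mu[\zeta]\\
&\ge\ex_\gamma[H\zeta]-r^{-2}\ex_\mu[\zeta]-\delta\|H\|_\infty\\
&\ge\ex_\gamma[f\zeta]-\ex_\gamma[f-H_0]-r^{-2}\big(\ex_\mu[\zeta]+\ex_\gamma[\zeta]\big)-\delta\|H\|_\infty .
\end{align*}
In the last step we used $f-H_0\ge0$ and $\zeta\le1$. Combining this with Theorem~\ref{thm:minorant}, Equation~\eqref{eq:zeta} and Lemma~\ref{lem:outside}, we get
\[
\mu(p>0)\ge\gamma(p>0)-Cd\ell/B-\delta e^{Cr\ell^2}.
\]
The same argument for $-p$ gives the corresponding lower bound on $\mu(p<0)$. Since $\gamma(p=0)=0$ and $\mu(p>0)\le\mu(p\ge0)=1-\mu(p<0)$, the theorem follows.
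\end{proof}

We remark that comparing $f$ with $f*K$ as in Lemma~\ref{lem:outside}, without using Section~\ref{sec:construction}, gives error $O(d\sigma+\delta)=O(dr/B+\delta)$. This is the routine bound mentioned in the introduction.

\section{Fooling PTFs with Bounded Independence}
We finish by checking the hypothesis of Theorem~\ref{thm:smoothing} in each of our settings. The Taylor expansion argument for this step is the one used in \cite{DKN}. In all three theorems we may assume that $k\ge C_3d^2\ell^2$ for a large constant $C_3$, since the claims are trivial otherwise. In particular, $k\ge C_3r\ell^2\ge r$. We may also assume that $k$ is even. Set $B=\sqrt k/20$.

Let $F$ have bandwidth $B$ on $\R^r$, with $\|F\|_\infty\le1$. Let $T$ be its Taylor polynomial of degree $k-1$ at the origin. By Fact~\ref{fact:band},
\begin{equation}\label{eq:taylor}
|F(x)-T(x)|\le\frac{(B|x|)^k}{k!}\le\Big(\frac{eB}{k}\Big)^k|x|^k .
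\end{equation}
Note that $|x|^k$ is a polynomial of degree $k$, and that $\ex_\gamma|x|^k=r(r+2)\cdots(r+k-2)\le(2k)^{k/2}$.

\subsection{Gaussian Space}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $P(x)=p(Wx)$. The map $W$ sends $\gamma$ to the standard Gaussian on $\R^r$, and sends the given design to a $k$-design $\mu$ on $\R^r$. By \eqref{eq:taylor},
\[
|\ex_\mu[F]-\ex_\gamma[F]|\le2\,(e\sqrt2/20)^k\le2^{-k}.
\]
So Theorem~\ref{thm:smoothing} applies with $\delta=2^{-k}$. If $C_3$ is large enough, its second term is at most $2^{-k/2}\le1/\sqrt k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hidden}]
By averaging, it suffices to treat one component of the mixture. Condition on its Gaussian part. What remains is a polynomial of degree at most $d$ in $r$ variables, evaluated on a $k$-design. Theorem~\ref{thm:main} applies to it, and we average over the conditioning.
\end{proof}

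\subsection{Regular Linear Forms over the Hypercube}
\begin{proof}[Proof of Theorem~\ref{thm:bits}]
Write a standard Gaussian vector in $\R^n$ as $Y=(U_i|Y_i|)_{i\le n}$, so that $\ex[Y\mid U]=\sqrt{2/\pi}\,U$. By Jensen's inequality,
\[
\ex|WU|^k\le(\pi/2)^{k/2}\ex|WY|^k\le(\pi k)^{k/2}.
\]
The vectors $X$ and $U$ have the same moments up to degree $k$. So \eqref{eq:taylor} gives
\[
|\ex[F(WX)]-\ex[F(WU)]|\le2\,(e\sqrt\pi/20)^k\le2^{-k}.
\]
Next, replace the coordinates of $U$ by independent Gaussians, one at a time. The first three moments agree, and the fourth moments are $1$ and $3$. By Fact~\ref{fact:band}, the $i$th replacement changes the expectation by at most $(1+3)(B|w_i|)^4/24$. Hence
\[
|\ex[F(WU)]-\ex_\gamma[F]|\le\tau B^4/6\le\tau k^2 .
\]
Thus the laws of $WX$ and $WU$ both satisfy the hypothesis of Theorem~\ref{thm:smoothing} with $\delta=2^{-k}+\tau k^2$. We apply that theorem to each of them and use the triangle inequality. The contribution of $2^{-k}$ is absorbed as in the proof of Theorem~\ref{thm:main}.
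\end{proof}

\appendix
\section{Lower Bound}\label{app:lower}
We recall the standard example showing that, for $d,k\ge2$, a $k$-design on $\R$ can have error $\Omega(\min\{1,d/\sqrt k\})$. Let $\mu$ be the Gauss--Hermite quadrature rule with $N=\lfloor k/2\rfloor+1$ nodes, which is a $k$-design. Its nodes are the zeros of a solution of $y''+(N+1/2-x^2/4)y=0$. By Sturm comparison they are at least $\pi/\sqrt{N+1/2}$ apart, so $O(\sqrt k)$ of them lie in $[-2,2]$. By Chebyshev's inequality these nodes carry mass at least $3/4$.

Hence some nonempty set $E$ of at most $d/2$ nodes has mass $\Omega(\min\{1,d/\sqrt k\})$. The polynomial $p(x)=-\prod_{z\in E}(x-z)^2$ has degree at most $d$. It satisfies $\mu(p\ge0)=\mu(E)$, whereas $\gamma(p\ge0)=0$.

\end{document}
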